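\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\times}
\newcommand{\inv}{^{-1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qH}{\operatorname{qH}}
\newcommand{\Xlie}{\check{X}_{\mathrm{Lie}}}
\newcommand{\Xcan}{\check{X}_{\mathrm{can}}}
\newcommand{\Wlie}{\mathcal{W}_{\mathrm{Lie}}}
\newcommand{\Wcan}{\mathcal{W}_{\mathrm{can}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GM}{\mathcal{G}}
\newcommand{\pilie}{\pi_{\mathrm{Lie}}}

\title[Mirrors of odd quadrics by row reduction]{Comparing the Landau-Ginzburg models of an odd quadric by row reduction}
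\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pech and Rietsch proved that the Lie-theoretic Landau-Ginzburg model of the quadric $Q_{2m-1}$ is isomorphic to an explicit `canonical' model on the complement of an anticanonical divisor in $\C\PP^{2m-1}$. We give a short, elementary proof of their theorem. The problem reduces to making an arrow-shaped matrix lower triangular, which takes one linear equation in one unknown for each row. The coefficients of these equations define the divisor, and their solutions give both the inverse isomorphism and the terms of the superpotential. We also give direct proofs that the canonical model recovers the quantum cohomology ring and the Dubrovin connection of the quadric.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=Q_N$ be a smooth complex quadric of odd dimension $N=2m-1$, with $m\geq 2$. It is homogeneous under $\SO_{2m+1}(\C)$, and the geometric Satake correspondence \cite{Lus,Gin,MV} turns $H^*(X,\C)$ into the defining representation of the Langlands dual group $\Sp_{2m}(\C)$. The Schubert classes $\sigma_0,\dots,\sigma_N$ thereby become homogeneous coordinates $p_0,\dots,p_N$ on a projective space on which $\Sp_{2m}(\C)$ acts transitively.

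Two Landau-Ginzburg (LG) models of $X$ come out of this duality. The Lie-theoretic model $(\Xlie,\Wlie)$ of Rietsch \cite{Rie} lives on an open Richardson variety for $\Sp_{2m}(\C)$, and its superpotential is defined implicitly by a factorisation in the group. The canonical model $(\Xcan,\Wcan)$ of Pech and Rietsch \cite{PR} lives on an open subset of $\C\PP^N$, and its superpotential is an explicit function of the $p_i$. For $Q_3$ it is
\[
\Wcan=\frac{p_1}{p_0}+\frac{p_2^2}{p_1p_2-p_0p_3}+q\frac{p_1}{p_3}.
\]
The main comparison theorem \cite[Theorem~6.4]{PR} says that a natural map $\Psi$ is an isomorphism between the two models. It is restated below as Theorem~\ref{t:main}, and our aim is to prove it as directly as possible.

The factorisation $z=u_1t\dot w_P\bar u_2$ that defines $\Wlie$ is not unique, and the length of the proof depends on how it is normalised. In \cite{PR} the factor $\bar u_2$ is placed in a unipotent Bruhat cell. We place it in the unipotent radical of the opposite parabolic subgroup, where its entries below the diagonal are just $0$ and the $\pm p_i$. The factor $u_1$ is then found by row reduction of a matrix supported on its diagonal, last row and last column. This single calculation is valid at every point. It gives the image of $\Psi$, the inverse of $\Psi$ and the formula for $\Wcan$ together.

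\subsection{Quantum cohomology and the Dubrovin connection}
Pech and Rietsch go on to identify the Jacobi ring of $\Wcan$ with $\qH^*(X,\C)[q\inv]$ and to embed the Dubrovin connection into the Gauss-Manin system of $\Wcan$. For $Q_3$ they deduce from \cite{GS} that the embedding is onto, and they conjecture that this holds for all $m$. Isomorphism theorems for the Lie-theoretic model have since been proved by Lam and Templier \cite{LT} and, for every $G/P$, by Chow \cite{Chow}. As a complement to the main proof, we derive the Jacobi ring and the isomorphism of connections, for all $m$, from one explicit family of vector fields. These arguments are independent of the proof of Theorem~\ref{t:main}.

\section{Overview of earlier proofs}

\paragraph{\bf The proof of Pech and Rietsch.}
The argument in \cite[Sections~5--8]{PR} has four stages. The factorisation is normalised using the twist map of Berenstein and Zelevinsky \cite{BZ}. Weight arguments in the fundamental representations then give $\Wlie$ as a Laurent polynomial on a Lusztig torus. This is matched with $\Wcan$ by a change of coordinates. Lastly a matrix formula for $\Psi\inv$ is proposed, checked on the torus, and extended by an argument about closures of Bruhat cells. Even quadrics are treated in \cite{PRW}.

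\medskip
\paragraph{\bf Cominuscule spaces.}
Spacek \cite{Spa} extended the Laurent polynomial to all cominuscule spaces, and Spacek and Wang \cite{SW} proved the comparison theorem in that generality. They too compare the superpotentials on a torus. Their proof uses the coordinate rings of unipotent cells \cite{GLS} and the combinatorics of minuscule posets. For Pl\"ucker coordinate formulas in type $A$, see \cite{MR,LRYZ}.

\medskip
\paragraph{\bf Liu's description of the boundary.}
The work closest to ours is \cite[Section~3.1]{Liu}. There Liu uses Gauss factorisation to show that the image of the Richardson variety in $\C\PP^N$ is the set $\Xcan$. He allows an arbitrary unipotent factor and evaluates the relevant principal minors by Jacobi's complementary minor identity. Elements of the unipotent radical appear in his proof of surjectivity, and he also uses the standard involution argument which ends our Lemma~\ref{l:arrow}. His theorem concerns the domain only; the superpotential computed in \cite{Liu} is the mirror of projective space. What we add is that the whole factorisation, with its superpotential, can be moved to the unipotent radical at the outset. After that no minors, torus charts or twist maps are needed.

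\section{Plan of the paper}

Sections~\ref{s:Lie} and~\ref{s:can} define the two models and state the comparison theorem. Its proof is Section~\ref{s:proof}, and the only Lie theory it relies on is the Bruhat decomposition.

The later sections are complements. We recover the Laurent polynomial in Section~\ref{s:Laurent}, the Jacobi ring in Section~\ref{s:Jacobi} and the Dubrovin connection in Section~\ref{s:conn}. Section~\ref{s:Q3} displays the matrices of the main proof for $Q_3$.

\section{The Lie-theoretic LG model}\label{s:Lie}

\subsection{Notation for the symplectic group}
Rows and columns are numbered $0,\dots,N$, and $g^{-T}$ denotes the inverse transpose of $g$. Let $J$ be the antidiagonal matrix with $J_{N-j,j}=(-1)^j$, so that $J\inv=J^T=-J$. Then
\begin{equation}\label{e:Sp}
G=\Sp_{2m}(\C)=\{g\in \GL_{2m}(\C)\mid JgJ\inv=g^{-T}\}.
\end{equation}
Equivalently, $G$ is the fixed group of the automorphism $\iota(g)=Jg^{-T}J\inv$ of $\GL_{2m}(\C)$. Note that $\iota$ preserves the upper unitriangular matrices and the lower triangular matrices.

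Let $B_+,B_-\subset G$ be the upper and lower triangular subgroups, $U_\pm$ their unipotent radicals, and $T$ the diagonal torus. The Chevalley generators are $e_i=E_{i-1,i}+E_{N-i,N-i+1}$ for $1\le i<m$, $e_m=E_{m-1,m}$, and $f_i=e_i^T$. The associated additive characters $e_i^*$ of $U_+$ and $f_i^*$ of $U_-$ enter only through the homomorphism
\[
\chi:U_+\to\C,\qquad \chi(u)=u_{01}+u_{12}+\dots+u_{m-1,m}.
\]
Indeed $\sum e_i^*(u)=\chi(u)$ and $\sum f_i^*(\bar u)=\chi(\bar u^T)$.

Let $P\supset B_+$ be the parabolic subgroup of matrices with last row $(0,\dots,0,*)$. Its Weyl group is $W_P=\langle s_2,\dots,s_m\rangle$. With $\dot s_i=\exp(f_i)\exp(-e_i)\exp(f_i)$ as in \cite{PR}, the longest elements of the Weyl groups of $G$ and $P$ are represented by
\[
\dot w_0=J,\qquad \dot w_P=\diag(1,J',1),
\]
where $J'$ is the analogue of $J$ of size $2m-2$. The group $T^{W_P}$ consists of the matrices $\pm t(q)$, where $t(q)=\diag(q,1,\dots,1,q\inv)$ and $q\in\C^*$. The first simple root takes the value $q$ on $\pm t(q)$.

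\subsection{Definition of $(\Xlie,\Wlie)$}
The domain of the model is
\[
\Xlie=(B_+\dot w_PB_-\cap B_-\dot w_0B_-)/B_-.
\]
Let $Z$ be the variety of all $z\in B_-\dot w_0$ that can be written as
\begin{equation}\label{e:fact}
z=u_1\,t(q)\,\dot w_P\,\bar u_2,\qquad u_1\in U_+,\quad q\in\C^*,\quad \bar u_2\in U_-.
\end{equation}
The variety called $Z$ in \cite{PR} is our $Z\sqcup(-Z)$, and none of the maps below distinguishes $z$ from $-z$. Note that $q=1/z_{NN}$.

The map
\[
\pilie:Z\to\Xlie\x\C^*_q,\qquad z\mapsto(zB_-,q),
\]
is an isomorphism \cite[Section~4.1]{Rie}. We recall why. By the Bruhat decomposition, a point of $\Xlie$ has a unique representative $g\in U_-\dot w_0$, and $g\in U_+\tau\dot w_PU_-$ for a unique $\tau\in T$. Both $g$ and $\tau$ depend regularly on the point. Its representatives in $B_-\dot w_0$ are the $gd$ with $d\in T$, and $gd$ has the form \eqref{e:fact} exactly when $d=\dot w_P\inv\tau\inv t(q)\dot w_P$.

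\begin{defn}
The Lie-theoretic superpotential is $\Wlie=\mathcal F\circ\pilie\inv$, where for $z$ as in \eqref{e:fact}
\begin{equation}\label{e:F}
\mathcal F(z)=\sum_i e_i^*(u_1\inv)+\sum_i f_i^*(\bar u_2)=\chi(\bar u_2^T)-\chi(u_1).
\end{equation}
\end{defn}

Our proof will show again that this does not depend on the factorisation.

\begin{remark}
The definition in \cite[Section~4.2]{PR} is printed with $e_i^*(u_1)$, but the quantity evaluated in the proof of \cite[Lemma~5.5]{PR} is $e_i^*(u_1\inv)$. The inverse appears explicitly in \cite[Section~3]{Spa}. Without it $\mathcal F$ would depend on the factorisation, because $\dot w_P\exp(af_i)=\exp(-ae_i)\dot w_P$ for $i\geq2$.
\end{remark}

\section{The canonical LG model and the isomorphism theorem}\label{s:can}

We identify $P\backslash G$ with $\C\PP^N$ by writing the last row of $g$ as $(p_N,\dots,p_1,p_0)$ and sending $Pg$ to $(p_0:\dots:p_N)$. For $0\le i\le N-1$ put
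\[
\delta_i=p_ip_{N-i}-p_{i-1}p_{N-i+1}+\dots+(-1)^ip_0p_N .
\]
Since $N$ is odd, the terms of $\sum_{j=0}^N(-1)^jp_jp_{N-j}$ cancel in pairs. This gives the first of the identities
\begin{equation}\label{e:delta}
\sum_{j=i+1}^N(-1)^{j+1}p_jp_{N-j}=(-1)^i\delta_i,\qquad \delta_{N-1-i}=\delta_i,
\end{equation}
and the second follows on replacing $j$ by $N-j$ in the sum.

\begin{defn}[\cite{PR}]
The canonical LG model is
\[
\Xcan=\{\delta_0\delta_1\cdots\delta_{m-1}\neq0\}\subset\C\PP^N,\qquad
\Wcan=\frac{p_1}{p_0}+\sum_{i=1}^{m-1}\frac{p_{i+1}p_{N-i}}{\delta_i}+q\frac{p_1}{p_N}.
\]
\end{defn}

As $\delta_0=p_0p_N$, we may set $p_0=1$, and we do so from now on. The comparison map is
\[
\Psi:\Xlie\x\C^*_q\to\C\PP^N\x\C^*_q,\qquad \pilie(z)\mapsto(Pz,q).
\]
This is the map of \cite{PR}, because $Pz=P\bar u_2$ for every factorisation \eqref{e:fact}.

\begin{theo}[Pech-Rietsch]\label{t:main}
The map $\Psi$ is an isomorphism from $\Xlie\x\C^*_q$ onto $\Xcan\x\C^*_q$, and $\Wcan\circ\Psi=\Wlie$.
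\end{theo}

\section{Proof of the isomorphism theorem}\label{s:proof}

For $p=(p_1,\dots,p_N)\in\C^N$ let
\[
h(p)=\begin{pmatrix}
1&&&&&\\
p_1&1&&&&\\
-p_2&&1&&&\\
\vdots&&&\ddots&&\\
-p_{N-1}&&&&1&\\
p_N&p_{N-1}&p_{N-2}&\cdots&p_1&1
\end{pmatrix},
\]
where the signs in the first column alternate from $p_1$ on, and blank entries are zero. This matrix lies in $U_-$. Indeed, the only symplectic pairings that need checking are those of column $0$ with column $j$ for $0<j<N$, and these equal $p_{N-j}-p_{N-j}=0$.

\begin{lemma}\label{l:normal}
Any factorisation \eqref{e:fact} can be rewritten as $z=u\,t(q)\dot w_P\,h(p)$, where $u\in U_+$, $Pz=(1:p_1:\dots:p_N)$, and
\[
\chi(\bar u_2^T)-\chi(u_1)=p_1-\chi(u).
\]
\end{lemma}

\begin{proof}
Let $(p_N,\dots,p_1,1)$ be the last row of $\bar u_2$, and write $\bar u_2=l\,h(p)$. Then $l\in U_-$ has the same last row as the identity matrix. Since $l=\iota(l)$, it also has the same first column. So $l=\diag(1,l',1)$ with $l'\in\Sp_{2m-2}(\C)$, and \eqref{e:Sp} for $l'$ gives $t(q)\dot w_P\,l=l^{-T}\,t(q)\dot w_P$. Take $u=u_1l^{-T}$. Then $\chi(u)=\chi(u_1)-\chi(l^T)$, while $\chi(\bar u_2^T)=p_1+\chi(l^T)$.
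\end{proof}

A product $u\,t(q)\dot w_Ph(p)$ lies in $B_-\dot w_0$ exactly when $uA$ is lower triangular, where $A=t(q)\dot w_Ph(p)\dot w_0\inv$. Multiplication by $\dot w_P$ on the left replaces row $i$ by $(-1)^i$ times row $N-i$, for $0<i<N$. Multiplication by $\dot w_0\inv$ on the right replaces column $j$ by $(-1)^{j+1}$ times column $N-j$. Hence
\[
A=\begin{pmatrix}
0&&&&q\\
&-1&&&p_{N-1}\\
&&\ddots&&\vdots\\
&&&-1&p_1\\
-1/q&p_1/q&\cdots&-p_{N-1}/q&p_N/q
\end{pmatrix},\qquad A_{Nj}=(-1)^{j+1}\frac{p_j}{q}.
\]

\begin{lemma}\label{l:arrow}
An upper unitriangular matrix $u$ with $uA$ lower triangular exists if and only if $p\in\Xcan$. In that case $u=u(p,q)$ is unique, lies in $U_+$, depends regularly on $(p,q)$, and satisfies
\begin{equation}\label{e:super}
u_{01}=-q\frac{p_1}{p_N},\qquad u_{i,i+1}=-\frac{p_{i+1}p_{N-i}}{\delta_i}\quad(1\le i\le m-1).
\end{equation}
\end{lemma}

\begin{proof}
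There is at most one solution: if $u$ and $u'$ are solutions, then $u'u\inv=(u'A)(uA)\inv$ is both upper unitriangular and lower triangular.

The conditions on different rows of $u$ are independent. Fix $i<N$ and write $u_{iN}=q\lambda_i$. For $i<j<N$, the entry $(uA)_{ij}$ vanishes exactly when
\begin{equation}\label{e:uij}
u_{ij}=(-1)^{j+1}p_j\lambda_i.
\end{equation}
Given this, $(uA)_{iN}=A_{iN}+\lambda_i\sum_{j=i+1}^N(-1)^{j+1}p_jp_{N-j}$. By \eqref{e:delta}, the one remaining condition on row $i$ is therefore
\begin{equation}\label{e:key}
\delta_i\,\lambda_i=(-1)^{i+1}A_{iN}.
\end{equation}
If all $\delta_i$ are non-zero, these equations have a solution which is regular in $(p,q)$. Conversely, if a solution exists then no $\delta_i$ vanishes, since otherwise $\lambda_i$ could be changed freely, contrary to uniqueness. As $\delta_{N-1-i}=\delta_i$, this condition says that $p\in\Xcan$.

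For $i\le m-1$, equations \eqref{e:uij} and \eqref{e:key} give $u_{i,i+1}=-p_{i+1}A_{iN}/\delta_i$, which is \eqref{e:super}. Finally, $\iota(u)A=\iota(uA)$ is lower triangular, so $\iota(u)=u$ by uniqueness. Thus $u\in U_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By the two lemmas, the morphism $z\mapsto(Pz,q)$ maps $Z$ into $\Xcan\x\C^*_q$, and the morphism
\[
\Xcan\x\C^*_q\to Z,\qquad (p,q)\mapsto u(p,q)\,t(q)\,\dot w_P\,h(p),
\]
is its two-sided inverse. Hence $\Psi$ is an isomorphism onto $\Xcan\x\C^*_q$. For any factorisation of $z$, Lemma~\ref{l:normal} and \eqref{e:super} give
\[
\mathcal F(z)=p_1-\chi\bigl(u(p,q)\bigr)
=p_1+q\frac{p_1}{p_N}+\sum_{i=1}^{m-1}\frac{p_{i+1}p_{N-i}}{\delta_i}=\Wcan(p,q).\qedhere
\]
\end{proof}

\section{The Laurent polynomial superpotential}\label{s:Laurent}

In the rest of the paper we abbreviate $\Wcan$ to $\W$. Since $\delta_0=p_N$, we have
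\begin{equation}\label{e:W}
\W=\sum_{k=0}^{m-1}\frac{p_{k+1}p_{N-k}}{\delta_k}+Q,\qquad Q:=q\frac{p_1}{p_N}=q\frac{\partial\W}{\partial q}.
\end{equation}
The formula \cite[Theorem~5.4]{PR}, on which the original proof is built, now follows by substitution. Let $y_i(a)=\exp(af_i)$.

\begin{cor}
On the Lusztig torus, which consists of the points
\[
P\,y_1(a_1)\cdots y_{m-1}(a_{m-1})\,y_m(c)\,y_{m-1}(b_{m-1})\cdots y_1(b_1),\qquad a_i,b_i,c\in\C^*,
\]
we have
\[
\Wlie\circ\Psi\inv=\W=\sum_{i=1}^{m-1}(a_i+b_i)+c+q\,\frac{a_1+b_1}{a_1\cdots a_{m-1}\,c\,b_{m-1}\cdots b_1}.
\]
\end{cor}

\begin{proof}
Right multiplication by $y_i(a)$ adds $ap_{i-1}$ to $p_i$ and, if $i<m$, adds $ap_{N-i}$ to $p_{N-i+1}$. So at the given point
\begin{align*}
p_k&=a_1\cdots a_{k-1}(a_k+b_k)&&(1\le k<m),\\
p_{N-k}&=a_1\cdots a_{m-1}\,c\,b_{m-1}\cdots b_{k+1}&&(0\le k<m).
\end{align*}
The recursion $\delta_k=p_kp_{N-k}-\delta_{k-1}$ gives $\delta_k=a_1\cdots a_k\,p_{N-k}\neq0$. Thus the $k$-th summand of \eqref{e:W} is $a_{k+1}+b_{k+1}$ for $k<m-1$, and is $c$ for $k=m-1$.
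\end{proof}

\section{The Jacobi ring and quantum cohomology}\label{s:Jacobi}

For $0\le i\le N$ define a linear form $C_i$ in $p_0,\dots,p_N$ by
\[
C_{m-1}=2p_m,\qquad C_{N-1}=p_N+qp_0,\qquad C_N=qp_1,\qquad C_i=p_{i+1}\ \text{ otherwise}.
\]
The quantum Chevalley formula \cite{FW} for $X$ states that $\sigma_1\star_q\sigma_i=C_i(\sigma_0,\dots,\sigma_N)$. Write $\partial_j=\partial/\partial p_j$.

\begin{theo}[{\cite[Theorem~9.1]{PR}}]\label{t:Jacobi}
The assignment $p_i\mapsto\sigma_i$ defines an isomorphism of $\C[q^{\pm1}]$-algebras
\[
\C[\Xcan\x\C^*_q]/(\partial_1\W,\dots,\partial_N\W)\cong\qH^*(X,\C)[q\inv].
\]
\end{theo}

We use the following volume form and vector fields on $\Xcan$:
\[
\omega=\frac{dp_1\wedge\dots\wedge dp_N}{\delta_0\cdots\delta_{m-1}},\qquad
\xi_i=p_i\sum_{j>i}p_j\partial_j+\delta_i\,\partial_{N-i}\quad(0\le i\le N-1).
\]
Up to sign, $\omega$ is the form $\omega_{can}$ of \cite{PR}. The idea of obtaining the Chevalley formula from vector fields is due to Marsh and Rietsch \cite{MR}. The $\xi_i$ are a global version of the fields written in two cluster charts in \cite[Section~11]{PR}.

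\begin{lemma}\label{l:xi}
For $0\le k<m$, let $n_{ik}$ be the number of entries of the pair $(k+1,N-k)$ that exceed $i$. Then:
\begin{enumerate}
\item[(a)] $\xi_i\delta_k=n_{ik}\,p_i\delta_k$;
\item[(b)] $\xi_i\W=C_i-Qp_i$;
\item[(c)] each $\xi_i$ preserves $\omega$;
\item[(d)] $\xi_0,\dots,\xi_{N-1}$ form a basis of the tangent space at every point of $\Xcan$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $r_k=p_kp_{N-k}$, so that $\delta_k=r_k-\delta_{k-1}$ with $\delta_{-1}=0$. If $i<m$, then $\xi_ir_k$ equals $p_ir_k$, $p_i(r_k+\delta_k)$ or $2p_ir_k$, according as $k<i$, $k=i$ or $k>i$. If $i\geq m$, it equals $p_ir_k$, $p_i\delta_{k-1}$ or $0$, according as $k<N-i$, $k=N-i$ or $k>N-i$. In both cases the claim follows by induction on $k$.

(b) The first term of $\xi_i$ multiplies $p_{k+1}p_{N-k}$ by $n_{ik}p_i$. By (a),
\[
\xi_i\Bigl(\frac{p_{k+1}p_{N-k}}{\delta_k}\Bigr)=\frac{\delta_i}{\delta_k}\,\partial_{N-i}(p_{k+1}p_{N-k}).
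\]
This vanishes unless $k=\min(i,N-1-i)$. For that $k$ we have $\delta_k=\delta_i$, and the value is $2p_m$ if $i=m-1$ and $p_{i+1}$ otherwise. Also $\xi_iQ=-Qp_i$, with an additional term $q$ when $i=N-1$.

(c) The divergence of $\xi_i$ with respect to $dp_1\wedge\dots\wedge dp_N$ is $(N-i+1)p_i$ for $i<m$ and $(N-i)p_i$ for $i\geq m$. In both cases it equals $\sum_kn_{ik}p_i$, so by (a) it is cancelled by the denominator of $\omega$.

(d) Suppose that $\sum c_i\xi_i$ vanishes at a point, and put $S_j=\sum_{i<j}c_ip_i$. Applying this vector to $p_j$ and to $\delta_{j-1}$ gives
\[
S_jp_j+c_{N-j}\delta_{N-j}=0\quad(1\le j\le N),\qquad S_j+S_{N+1-j}=0\quad(1\le j\le m).
\]
In particular $S_m=0$. If $S_j=0$ with $1\le j\le m$, then $S_{N+1-j}=0$, hence $c_{N-j}=c_{j-1}=0$, and so $S_{j-1}=0$. By descending induction all $c_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Jacobi}]
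By (b) and (d), the Jacobian ideal is generated by the $C_i-Qp_i$ with $0\le i<N$. The first of these is $p_1-Q=(p_1p_N-C_N)/p_N$. So the ideal is also generated by the polynomials $p_1p_i-C_i$ with $1\le i\le N$.

Let $R$ be the quotient of $\C[q^{\pm1}][p_1,\dots,p_N]$ by these polynomials. In $R$ we have
\[
p_i=p_1^i\ \ (i<m),\qquad p_i=\tfrac12p_1^i\ \ (m\le i<N),\qquad p_N+q=\tfrac12p_1^N,\qquad p_1(p_N-q)=0.
\]
Thus $p_1$ generates $R$ over $\C[q^{\pm1}]$. The span of $p_0,\dots,p_N$ is stable under $p_1$, so it is all of $R$. By the Chevalley formula $p_i\mapsto\sigma_i$ defines a homomorphism $R\to\qH^*(X,\C)[q\inv]$. It takes a spanning set to a basis, so it is an isomorphism.

It remains to see that the $\delta_k$ are already invertible in $R$. The displayed relations give $p_N^2=q^2$, and $p_kp_{N-k}=p_N+q$ for $0<k<N$. Hence $\delta_k$ is the unit $p_N$ for even $k$ and the unit $q$ for odd $k$.
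\end{proof}

\begin{remark}
This isomorphism agrees with the one from \cite{Rie}. As recalled in \cite[Section~9]{PR}, the latter sends $\sigma_k$ to the ratio which in our notation is $(-1)^kz_{N-k,N}/z_{NN}=(-1)^ku_{N-k,N}$. By \eqref{e:key} this is $qp_k/\delta_{k-1}$ for $0<k<N$ and $q^2/p_N$ for $k=N$. In either case it equals $p_k$ in $R$.
\end{remark}

\section{The $A$-model and $B$-model connections}\label{s:conn}

Let $\Lambda=\C[\hbar^{\pm1},q^{\pm1}]$. Since $c_1(TX)=N\sigma_1$, the Dubrovin connection on $H^*(X,\C)\otimes\Lambda$ is determined by
\[
\nabla_{q\partial_q}\sigma_i=\frac1\hbar\,\sigma_1\star_q\sigma_i,\qquad
\nabla_{\hbar\partial_\hbar}\sigma_i=i\sigma_i-\frac N\hbar\,\sigma_1\star_q\sigma_i .
\]
The Gauss-Manin system of the canonical model is
\[
\GM=\bigl(\Omega^N(\Xcan)\otimes\Lambda\bigr)\big/\bigl(\hbar d+d\W\wedge\bigr)\bigl(\Omega^{N-1}(\Xcan)\otimes\Lambda\bigr),
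\]
with $\nabla_{q\partial_q}=q\partial_q+Q/\hbar$ and $\nabla_{\hbar\partial_\hbar}=\hbar\partial_\hbar-\W/\hbar$. Here $d$ is taken along $\Xcan$, and all signs are those belonging to the integrand $e^{\W/\hbar}$. We write $[f]$ for the class of $f\omega$.

\begin{theo}\label{t:conn}
For every $m\geq2$, the $\Lambda$-linear map $H^*(X,\C)\otimes\Lambda\to\GM$ given by $\sigma_i\mapsto[p_i]$ is an isomorphism of modules with connection.
\end{theo}

\begin{proof}
Let $\xi$ be a vector field preserving $\omega$, and let $f\in\C[\Xcan]$. Applying $\hbar d+d\W\wedge$ to the contraction of $f\omega$ with $\xi$ gives $[\hbar\,\xi f+f\,\xi\W]=0$. By Lemma~\ref{l:xi}(b) and (c),
\begin{equation}\label{e:GMq}
\hbar\nabla_{q\partial_q}[fp_i]=[fC_i]+\hbar[\xi_if]\qquad(0\le i\le N).
\end{equation}
For $i=N$ we have put $\xi_N=0$ and used $Qp_N=C_N$. Now give $p_j$ degree $j$. The Euler field $\sum jp_j\partial_j$ preserves $\omega$, because $1+\dots+N=mN$, and it sends $\W$ to $\W-NQ$. So for homogeneous $f$,
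\begin{equation}\label{e:GMh}
\nabla_{\hbar\partial_\hbar}[f]=(\deg f)[f]-N\nabla_{q\partial_q}[f].
\end{equation}
Taking $f=1$ in \eqref{e:GMq} and $f=p_i$ in \eqref{e:GMh} shows that the map respects the connections.

For injectivity we reduce modulo $\hbar$, as in \cite{MR,PR}. A non-trivial relation among the $[p_i]$ would give
\[
\hbar^r\sum_i c_ip_i\,\omega=(\hbar d+d\W\wedge)\eta,
\]
where $r\geq0$, the form $\eta$ is polynomial in $\hbar$, and the $c_i\in\C[q^{\pm1},\hbar]$ are not all divisible by $\hbar$. Choose $r$ minimal. If $r=0$, setting $\hbar=0$ contradicts Theorem~\ref{t:Jacobi}. If $r>0$, then $d\W\wedge\eta|_{\hbar=0}=0$. By Theorem~\ref{t:Jacobi} the $N$ functions $\partial_j\W$ cut out a subscheme of codimension $N$ in the smooth affine variety $\Xcan\x\C^*_q$. Their Koszul complex is therefore exact below the top degree, and $\eta|_{\hbar=0}=d\W\wedge\zeta$ for some $\zeta$. Replacing $\eta$ by $\hbar\inv(\eta-\hbar\,d\zeta-d\W\wedge\zeta)$ lowers $r$, a contradiction.

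For surjectivity, put $\Delta=\delta_0\cdots\delta_{m-1}$. For $a\geq0$ let $\GM_a$ be the $\Lambda$-span of the $N+1$ classes $[\Delta^{-a}p_i]$. By Lemma~\ref{l:xi}(a), $\xi_i\Delta^{-a}$ is a constant multiple of $\Delta^{-a}p_i$. So \eqref{e:GMq} and \eqref{e:GMh} show that $\GM_a$ is stable under $\nabla$.

We claim that $[\Delta^{-a}g]\in\GM_a$ for every monomial $g$ in $p_1,\dots,p_N$. This is clear for $g=1$. Otherwise write $g=g'p_{i+1}$ and apply \eqref{e:GMq} with $f=\Delta^{-a}g'$. As $\xi_i$ raises degrees by $i$, each of $f$, $fp_i$ and $\xi_if$ is $\Delta^{-a}$ times a polynomial of degree less than $\deg g$. The claim follows by induction on the degree.

Consequently $\GM_0\subset\GM_1\subset\cdots$, with union $\GM$. Now $\GM_0$ is free of rank $N+1$ and $\GM_a$ has $N+1$ generators, so $\GM_a/\GM_0$ is a finitely generated torsion module. It carries a connection, so its annihilator is a non-zero ideal stable under $q\partial_q$ and $\hbar\partial_\hbar$. Such an ideal contains a monomial in $q$ and $\hbar$, which is a unit of $\Lambda$. Hence $\GM_a=\GM_0$ for all $a$, and $\GM=\GM_0$.
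\end{proof}

\section{The example of $Q_3$}\label{s:Q3}

For $m=2$ we have $\delta_0=\delta_2=p_3$ and $\delta_1=p_1p_2-p_3$. The matrices of Section~\ref{s:proof} are
\[
h(p)=\begin{pmatrix}1&0&0&0\\ p_1&1&0&0\\ -p_2&0&1&0\\ p_3&p_2&p_1&1\end{pmatrix},\qquad
A=\begin{pmatrix}0&0&0&q\\ 0&-1&0&p_2\\ 0&0&-1&p_1\\ -1/q&p_1/q&-p_2/q&p_3/q\end{pmatrix}.
\]
The equations \eqref{e:key} read $p_3\lambda_0=-q$, $\delta_1\lambda_1=p_2$ and $p_3\lambda_2=-p_1$. Solving them gives
\[
\renewcommand{\arraystretch}{1.4}
u=\begin{pmatrix}
1&-\frac{qp_1}{p_3}&\frac{qp_2}{p_3}&-\frac{q^2}{p_3}\\
0&1&-\frac{p_2^2}{\delta_1}&\frac{qp_2}{\delta_1}\\
0&0&1&-\frac{qp_1}{p_3}\\
0&0&0&1\end{pmatrix},\qquad
uA=\begin{pmatrix}
\frac q{p_3}&0&0&0\\
-\frac{p_2}{\delta_1}&\frac{p_3}{\delta_1}&0&0\\
\frac{p_1}{p_3}&-\frac{p_1^2}{p_3}&\frac{\delta_1}{p_3}&0\\
-\frac1q&\frac{p_1}q&-\frac{p_2}q&\frac{p_3}q\end{pmatrix}.
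\]
Thus $\Psi\inv(p,q)=(uA\dot w_0B_-,q)$, and at this point
\[
\Wlie=p_1-u_{01}-u_{12}=p_1+q\frac{p_1}{p_3}+\frac{p_2^2}{p_1p_2-p_3},
\]
which is the formula from the introduction.

\begin{thebibliography}{LRYZ24}

\bibitem[BZ97]{BZ}
A.~Berenstein and A.~Zelevinsky.
\newblock Total positivity in Schubert varieties.
\newblock {\em Comment. Math. Helv.}, 72(1):128--166, 1997.

\bibitem[Cho23]{Chow}
C.~H. Chow.
\newblock The $D_\hbar$-module mirror conjecture for flag varieties.
\newblock arXiv:2311.15523, 2023.

\bibitem[FW04]{FW}
W.~Fulton and C.~Woodward.
\newblock On the quantum product of Schubert classes.
\newblock {\em J. Algebraic Geom.}, 13(4):641--661, 2004.

\bibitem[Gin95]{Gin}
V.~Ginzburg.
\newblock Perverse sheaves on a loop group and Langlands' duality.
\newblock arXiv:alg-geom/9511007, 1995.

\bibitem[GLS11]{GLS}
C.~Gei\ss, B.~Leclerc, and J.~Schr\"oer.
\newblock Kac-Moody groups and cluster algebras.
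\newblock {\em Adv. Math.}, 228(1):329--433, 2011.

\bibitem[GS15]{GS}
V.~Gorbounov and M.~Smirnov.
\newblock Some remarks on Landau-Ginzburg potentials for odd-dimensional quadrics.
\newblock {\em Glasgow Math. J.}, 57(3):481--507, 2015.

\bibitem[Liu26]{Liu}
Z.~Liu.
\newblock Type $C$ Richardson boundaries and Newton-Okounkov degenerations of odd-dimensional projective space.
\newblock arXiv:2608.11109, 2026.

\bibitem[LRYZ24]{LRYZ}
C.~Li, K.~Rietsch, M.~Yang, and C.~Zhang.
\newblock A Pl\"ucker coordinate mirror for partial flag varieties and quantum Schubert calculus.
\newblock arXiv:2401.15640, 2024.

\bibitem[LT17]{LT}
T.~Lam and N.~Templier.
\newblock The mirror conjecture for minuscule flag varieties.
\newblock arXiv:1705.00758, 2017.

\bibitem[Lus83]{Lus}
G.~Lusztig.
\newblock Singularities, character formulas, and a $q$-analog of weight multiplicities.
\newblock {\em Ast\'erisque}, 101--102:208--229, 1983.

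\bibitem[MR13]{MR}
B.~Marsh and K.~Rietsch.
\newblock The $B$-model connection and mirror symmetry for Grassmannians.
\newblock arXiv:1307.1085, 2013.

\bibitem[MV07]{MV}
I.~Mirkovi\'c and K.~Vilonen.
\newblock Geometric Langlands duality and representations of algebraic groups over commutative rings.
\newblock {\em Ann. of Math. (2)}, 166(1):95--143, 2007.

\bibitem[PR18]{PR}
C.~Pech and K.~Rietsch.
\newblock A comparison of Landau-Ginzburg models for odd dimensional quadrics.
\newblock {\em Bull. Inst. Math. Acad. Sin. (N.S.)}, 13(3):249--291, 2018. arXiv:1306.4016.

\bibitem[PRW16]{PRW}
C.~Pech, K.~Rietsch, and L.~Williams.
\newblock On Landau-Ginzburg models for quadrics and flat sections of Dubrovin connections.
\newblock {\em Adv. Math.}, 300:275--319, 2016.

\bibitem[Rie08]{Rie}
K.~Rietsch.
\newblock A mirror symmetric construction of $qH^*_T(G/P)_{(q)}$.
\newblock {\em Adv. Math.}, 217(6):2401--2442, 2008.

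\bibitem[Spa19]{Spa}
P.~Spacek.
\newblock Laurent polynomial Landau-Ginzburg models for cominuscule homogeneous spaces.
\newblock arXiv:1912.09122, 2019.

\bibitem[SW24]{SW}
P.~Spacek and C.~Wang.
\newblock Canonical Landau-Ginzburg models for cominuscule homogeneous spaces.
\newblock arXiv:2410.05070, 2024.

\end{thebibliography}
\end{document}
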